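\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}} \def\RR{{\mathbb R}} \def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}} \def\HH{{\mathbb H}} \def\SS{{\mathbb S}}
\def\cB{{\mathcal B}} \def\cP{{\mathcal P}} \def\cC{{\mathcal C}} \def\cU{{\mathcal U}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sp}{Sp}

\title[Many Anosov flows on fibered manifolds of bounded volume]{Many Anosov Flows on Fibered Hyperbolic 3-Manifolds\\ of Bounded Volume}
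\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $g\geq2$, every element of $\Sp(2g,\ZZ)$ is the homological monodromy of infinitely many fibered hyperbolic $3$-manifolds that carry a transitive Anosov flow and whose volume is bounded in terms of $g$ alone. For $g\geq3$, these manifolds can be required, within the same volume bound, to carry arbitrarily many pairwise inequivalent Anosov flows. Both statements persist when the monodromy is also prescribed modulo a finite index subgroup of the mapping class group and, for $g\geq 3$, modulo a term of the Johnson filtration. This strengthens a theorem of B\'eguin, Bonatti, Ma and Yu, who obtained one Anosov flow for each element of a finite index subgroup of $\Sp(2g,\ZZ)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Anosov flows on closed hyperbolic $3$-manifolds have been known since the work of Goodman \cite{Goodman}, but there is no description of the manifolds that carry them. For a surface bundle over the circle, one may ask what such a flow imposes on the monodromy.

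Let $S_g$ be the closed oriented surface of genus $g\geq2$, with mapping class group $\Mod(S_g)$ and Torelli group $\Tor(S_g)$. Write $M_\varphi$ for the mapping torus of $\varphi\in\Mod(S_g)$. B\'eguin, Bonatti, Ma and Yu \cite{BBMY} found a proper finite index subgroup $\Gamma$ of $\Sp(2g,\ZZ)=\Mod(S_g)/\Tor(S_g)$ each of whose elements is represented by a class $\varphi$ with a transitive Anosov flow on $M_\varphi$. They ask whether $\Gamma$ can be replaced by $\Sp(2g,\ZZ)$, and whether the identity has a pseudo-Anosov representative of this kind. Both are instances of the following question.

\begin{question}\label{q.normal}
For which normal subgroups $N$ of $\Mod(S_g)$ does every coset of $N$ contain a pseudo-Anosov class whose mapping torus carries an Anosov flow?
\end{question}

One may also count the flows. A closed hyperbolic $3$-manifold carries finitely many Anosov flows up to orbit equivalence, by recent work of Bowden--Colin \cite{BC} and Gabai--Li \cite{GL}. Examples of Bowden--Mann \cite{BoM} and B\'eguin--Yu \cite{BY} show that there is no universal bound.

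\begin{question}\label{q.many}
Is the number of Anosov flows on a fibered hyperbolic manifold bounded in terms of the genus of the fiber, the homological monodromy and the volume?
\end{question}

\subsection{Main results}
Our main theorem answers the two questions of \cite{BBMY} positively, with a uniform bound on the volume, and answers Question~\ref{q.many} negatively in every genus.

\begin{theorem}\label{t.main}
Let $g\geq2$. Let $N$ be a normal subgroup of $\Mod(S_g)$ which is a finite index subgroup of $\Tor(S_g)$ or, if $g\geq3$, of some term of the lower central series of $\Tor(S_g)$. There is a constant $\Lambda=\Lambda(g,N)$ such that the following holds for every $\varphi\in\Mod(S_g)$.
\begin{enumerate}
\item The coset $\varphi N$ contains infinitely many pseudo-Anosov classes whose mapping tori are pairwise non-homeomorphic, have volume at most $\Lambda$, and carry a transitive Anosov flow.
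\item Assume that $g\geq3$, or that $g=2$ and the permutation of the six Weierstrass points induced by $\varphi$ has a cycle of odd length. Then, for every $k$, the classes in (1) can be chosen so that each mapping torus carries at least $k$ transitive Anosov flows with orientable foliations, no two of which are orbit equivalent.
\end{enumerate}
\end{theorem}

The conclusions pass to every subgroup containing such an $N$. This covers all finite index subgroups of $\Mod(S_g)$ and, for $g\geq3$, all terms of the Johnson filtration.

The theorem rests on an explicit construction. For a quadratic form $q$ on $H_1(S_g,\ZZ/2)$ refining the intersection form, let $\Mod[q]$ be its stabilizer in $\Mod(S_g)$. In each genus we build two \emph{models}, called even and odd. Each consists of a form $q$, of Arf invariant $0$ and $1$ respectively, a subsemigroup $\cP\subset\Mod[q]$, and an element $\delta\in\cP$ whose square is a multitwist about non-separating curves.

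\begin{theorem}\label{t.semigroup}
In each model, the following holds.
\begin{enumerate}
\item The mapping torus of every element of $\cP$ carries a transitive Anosov flow.
\item If a normal subgroup $N$ of $\Mod(S_g)$ meets $\delta\cP$, then for every $\varphi\in\Mod[q]$ the coset $\varphi N$ contains pseudo-Anosov elements of $\cP$, with infinitely many different mapping tori.
\end{enumerate}
\end{theorem}

Every mapping class preserves a quadratic form \cite{Atiyah,JohnsonSpin}, and two forms with the same Arf invariant differ by a mapping class. Hence
\begin{equation}\label{e.spin}
\text{every mapping class is conjugate into the group $\Mod[q]$ of one of the two models.}
\end{equation}
So a normal subgroup has the property of Question~\ref{q.normal} as soon as it contains one element of $\delta\cP$ for each model. This applies to subgroups that are not covered by Theorem~\ref{t.main}.

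\begin{corollary}\label{c.small}
For every $g\geq2$ there are pseudo-Anosov classes $f_0,f_1\in\Tor(S_g)$ with the following property. Let $N$ be a normal subgroup containing either a non-trivial power of a non-separating Dehn twist, or non-trivial powers of both $f_0$ and $f_1$. Then every coset of $N$ contains a pseudo-Anosov class whose mapping torus carries a transitive Anosov flow.
\end{corollary}

\subsection{An example and some comments}
We write $\tau_c$ for the Dehn twist about a curve $c$.

\begin{example}
Let $c_1,b_1,c_0,b_2,c_2$ be, in this order, a chain of five curves on $S_2$. For all $m,n\in\ZZ$, the class
\[
\tau_{b_1}^m\,\tau_{b_2}^n\,\tau_{c_0}\,\tau_{c_1}^{-2}\,\tau_{c_2}^{-1}
\]
lies in the semigroup of the odd model, so its mapping torus carries a transitive Anosov flow. For $m=n=1$, its characteristic polynomial on homology is $x^4-5x^3+7x^2-5x+1$. This polynomial is irreducible modulo $2$, and the class is pseudo-Anosov by the Casson--Bleiler criterion \cite[Theorem 14.5]{FM}. Its action modulo $2$ has order $5$. It is therefore not conjugate into the group $\Gamma$ of \cite{BBMY}, whose reduction modulo $2$ is $\mathrm{SL}(2,\ZZ/2)^2$.
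\end{example}

The general scheme comes from \cite{BBMY}: one starts with a fibered graph manifold, passes to cyclic covers, and performs surgeries on orbits lying in fibers. The use of orbits of twist number $\pm1$, and of the chain relation to invert the resulting twists, is also taken from there. The initial flow is of Handel--Thurston type \cite{HT}. Twists about curves of winding number zero are used in the same spirit by Pinsky--Salmoiraghi \cite{PS} and Barthelm\'e--Salmoiraghi--Tsang \cite{BST}. The particular feature of our graph manifold is that its pieces have boundary winding numbers of both signs. This produces orbits which cross the tori of the decomposition and along which every surgery preserves the fibration.

To obtain many flows, we make the geodesic flow turn more often in one piece and less often in the other. On toroidal manifolds this idea is due to Clay--Pinsky \cite{CP}; see also \cite{PS}. We carry it out inside a product region, away from the surgeries. The flows are then distinguished by a translation length modelled on Thurston's slitherings \cite{Slither}, which is defined whether or not they are $\RR$-covered.

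We do not decide whether every infinite normal subgroup has the property of Question~\ref{q.normal}. In genus two, we also leave open the case of the deeper terms of the Johnson filtration, and item (2) of Theorem~\ref{t.main} for permutations whose cycles all have even length.

\subsection{Organization}
Section~\ref{s.surgery} recalls the surgeries we need. The two models are built in Section~\ref{s.model}. Section~\ref{s.generation} shows that the available twists generate $\Mod[q]$. Section~\ref{s.cancel} shows that $\cP$ becomes a group modulo the subgroups of Theorem~\ref{t.main}. Hyperbolicity and volumes are treated in Section~\ref{s.hyperbolic}, and the inequivalent flows in Section~\ref{s.many}.

\section{Surgeries on horizontal periodic orbits}\label{s.surgery}

A periodic orbit with positive multipliers has a meridian $\mu$ and a longitude $\lambda^s$ given by its local stable manifold.

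\begin{fact}[Dehn--Fried surgery \cite{Fried,Goodman,Shannon}; see also \cite{BM}]\label{f.fried}
Consider finitely many periodic orbits with positive multipliers of an Anosov flow on a closed oriented $3$-manifold. Perform on each a Dehn surgery with new meridian $\mu+k\lambda^s$, where $k\in\ZZ$ depends on the orbit. The new manifold carries a topological Anosov flow, whose orbits and weak foliations agree with the old ones outside these orbits. If this flow is transitive, it is orbit equivalent to a smooth Anosov flow.
\end{fact}

The new flow is transitive if the old one is. It is also transitive whenever the new manifold is hyperbolic \cite{Mosher,BM}.

Let $X$ be an Anosov vector field on the quotient of $S\times\RR$ by $D(x,h)=(\delta(x),h+1)$, where $S$ is a closed oriented surface. We call this quotient the \emph{base manifold}.

\begin{definition}
A simple closed curve $b\subset S$ is \emph{realized with twist number $r$} if the lift of $X$ to $S\times\RR$ has a closed orbit with positive multipliers which is isotopic to $b\times\{0\}$, by an isotopy taking $\lambda^s$ to $\lambda+r\mu$. Here $\lambda$ is the longitude given by $S\times\{0\}$.
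\end{definition}

A surgery on $b\times\{0\}$ with new meridian $\pm(\mu+n\lambda)$ inserts $\tau_b^n$ into the monodromy, for the appropriate orientation convention. If $r=0$, Dehn--Fried surgery thus inserts any power of $\tau_b$. If $r=\pm1$, then $\mu-2r\lambda^s=-(\mu+2r\lambda)$, so it inserts $\tau_b^{2r}$ (compare \cite[Section 2]{BBMY}).

Suppose we are given a finite set $\cB$ of curves realized with twist number $0$, and finitely many curves $x_j$ realized with twist numbers $\epsilon_j=\pm1$. Choose an integer $K\geq1$ such that all the isotopies take place in $S\times[1-K,K-1]$.

\begin{definition}\label{d.blocks}
A \emph{block} is a mapping class of one of the forms
\[
\delta,\qquad \delta^K\tau_b^n\delta^K,\qquad \delta^K\tau_{x_j}^{2\epsilon_j}\delta^K,\qquad \tau_b^m\tau_{b'}^n\delta
\qquad (m,n\in\ZZ,\ b,b'\in\cB).
\]
In the last form we require that $b\times\{0\}$ and $b'\times\{0\}$ be themselves disjoint orbits, of twist number $0$. A \emph{word} is a non-empty product of blocks, and $\cP$ is the semigroup of all words.
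\end{definition}

\begin{proposition}\label{p.stack}
The mapping torus of a word is obtained by Dehn--Fried surgeries from a finite cyclic cover of the base manifold. This cover is a cyclic union of slabs, one for each block. The slab of a block, and the orbits in it on which surgery is performed, do not depend on the exponents $m,n$. No surgery is performed in the slab of a block $\delta$.
\end{proposition}

\begin{proof}
For the four kinds of blocks, take the slab $S\times[-\frac12,d-\frac12]$ with $d=1,2K,2K,1$ respectively. For the second kind, use the image under $D^K$ of the orbit realizing $b$. It is isotopic inside the slab to $\delta^K(b)\times\{K\}$, so the surgery replaces $\delta^{2K}$ by $\tau_{\delta^K(b)}^n\delta^{2K}=\delta^K\tau_b^n\delta^K$. The third kind is treated in the same way, and for the fourth we use $b\times\{0\}$ and $b'\times\{0\}$. Now stack the slabs by means of powers of $D$, and close up.
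\end{proof}

\section{Two Anosov flows with many horizontal periodic orbits}\label{s.model}

\subsection{A planar surface with two framings}
Let $\Sigma\subset\CC$ be a large closed disc centered at $0$, minus $g$ small open discs centered on the real axis. Number these \emph{holes} $1,\dots,g$ from left to right, and let hole $g$ be centered at $0$. Let $c_0$ be the outer boundary circle and $c_j$ the boundary of hole $j$. The real points of $\partial\Sigma$ are denoted, from left to right, by
\[
p,\ l_1,\ r_1,\ \dots,\ l_g,\ r_g,\ p'.
\]

We fix a non-vanishing vector field $V$ on $\Sigma$, invariant under complex conjugation. In the \emph{even model}, $V=1$. In the \emph{odd model}, $V=-\bar z$, with its imaginary part cut off to zero near the holes $1,\dots,g-1$. In both cases $V$ has positive real part on the left half-plane.

Orient $c_i$ as a boundary component of $\Sigma$, and parametrize it at constant speed by $s\in\RR/2\pi\ZZ$, starting at a real point. The angle from $V$ to the outward normal is then $w_is-\theta_i$, where $\theta_i\in\{0,\pi\}$ and
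\[
(w_0,\dots,w_g)=
\begin{cases}
(1,-1,\dots,-1,-1)&\text{in the even model,}\\
(2,-1,\dots,-1,-2)&\text{in the odd model.}
\end{cases}
\]
In particular $V$ is normal to $\partial\Sigma$ at every real point.

Give $\Sigma$ a hyperbolic metric, invariant under conjugation, for which each $c_i$ is a geodesic of small length $\ell$. Such a metric is obtained by doubling a right-angled polygon. We may assume that along each $c_i$ it is a constant multiple of the Euclidean metric. Let $E=T^1\Sigma$, and let $t\colon E\to\RR/2\pi\ZZ$ be the angle measured from $V$. Thus $E=\Sigma\times\RR/2\pi\ZZ$.

Near $c_i$ we use Fermi coordinates $(\rho,s)$, with $\rho\leq0$, and the angle $\theta$ measured from $\partial_\rho$. After a small symmetric homotopy of $V$ relative to the boundary, we have $t=\theta-\theta_i+w_is$ there. The geodesic flow is given by
\begin{equation}\label{e.geod}
\dot\rho=\cos\theta,\qquad \dot\theta=-\sin\theta\tanh\rho,\qquad \dot s=\frac{2\pi}{\ell}\,\frac{\sin\theta}{\cosh\rho}.
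\end{equation}

\subsection{The fibered manifold and its monodromy}
Let $M$ be the union of two copies $E_+,E_-$ of $E$, glued over each $c_i$ by
\[
\Phi(s,\theta)=\Big(s+\frac{2}{w_i}(\theta-\theta_i),\,-\theta\Big).
\]
This map is well defined because $w_i$ divides $2$. We extend the coordinates $(\rho,s,\theta)$ of $E_+$ across the torus by declaring that $(-\rho,\Phi(s,\theta))$ are the coordinates of $E_-$.

In the coordinates $(s,t)$, the gluing map is $(s,t)\mapsto(-s+2t/w_i,\,t)$. So $t$ is a fibration of $M$. The fiber $S=\{t=0\}$ consists of two copies $\Sigma_\pm$ of $\Sigma$, glued along their boundaries by complex conjugation. It is a closed orientable surface of genus $g$, and the $c_i$ are non-separating curves on it. The exchange $\iota$ of the two copies is a hyperelliptic involution of $S$. Its fixed points are the $2g+2$ real points of $\partial\Sigma$.

Let $H_t$ be a flow on $\Sigma$, supported near the boundary, which rotates $c_i$ by $t/w_i$. It conjugates $s\mapsto-s$ to $s\mapsto-s+2t/w_i$. Applied on both copies, it therefore trivializes the infinite cyclic cover of $M$, and the deck transformation becomes $(x,t)\mapsto(H_{-2\pi}(x),t+2\pi)$. The map $H_{-2\pi}$ performs a fraction $1/w_i$ of a twist on each side of $c_i$, with a sign independent of $i$. We orient $S$ so that the monodromy is
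\[
\delta=\prod_{i=0}^g\tau_{c_i}^{2/w_i}.
\]

In the even model, the map $J$ sending $(x,t)\in E_\pm$ to $(x,t+\pi)\in E_\mp$ is a free involution of $M$. The same trivialization shows that $M/J$ is the mapping torus of $\iota\prod_i\tau_{c_i}^{1/w_i}$.

\begin{convention}\label{c.half}
The base manifold is $M$, except for the even model in genus two. In that case it is $M/J$, and $\delta$ denotes $\iota\,\tau_{c_0}\tau_{c_1}^{-1}\tau_{c_2}^{-1}$.
\end{convention}

\subsection{The Anosov flow}
Let $\eta>0$ be small. Choose a smooth odd function $\psi$ with $\psi(\theta+\pi)=\psi(\theta)+\pi$, equal to $0$ on $[0,\frac\pi2-2\eta]$ and to $\frac\pi2$ on $[\frac\pi2-\eta,\frac\pi2]$, and with $|\psi'|\leq\pi/\eta$. Then $|\psi'(\theta)\cos\theta|\leq2\pi$, whatever the value of $\eta$.

On a thin collar of $\partial E$, the function $\psi$ extends to a smooth first integral $\Psi(\rho,\theta)$ of \eqref{e.geod}, constant near $\theta=\pm\frac\pi2$. Let $\chi(\rho)$ be a cut-off function supported in this collar and equal to $1$ near $0$. Define a diffeomorphism of $E$ by
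\[
\kappa(\rho,s,\theta)=\big(\rho,\ s+\chi(\rho)(\Psi-\theta)/w_i,\ \theta\big).
\]
It is isotopic to the identity through diffeomorphisms fixing the points with $\theta\in\{0,\pi\}$.

Let $X$ be the image under $\kappa$ of the geodesic vector field on $E_+$, and the opposite of this image on $E_-$. On both sides of a torus, and close to it, $X$ is given by \eqref{e.geod} with the term $-\dot\theta/w_i$ added to $\dot s$. So $X$ is smooth. It preserves the Liouville volume, and in the collars it is invariant under translations of $s$. In the even model it is invariant under $J$, because $\kappa$ commutes with $\theta\mapsto\theta+\pi$.

In Section~\ref{s.many} we will need a loop of vector fields through $X$. For $v\in\RR/2\pi\ZZ$, let $X_v$ be the pull-back of $X$ by the rotation $t\mapsto t+v$ on $E_+$, and by the rotation $t\mapsto t-v$ on $E_-$. In the coordinates $(\rho,s,\theta)$, both rotations are $\theta\mapsto\theta+v$ up to a translation of $s$. So the $X_v$ form a smooth family of smooth vector fields on $M$.

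\begin{proposition}\label{p.anosov}
If $\ell$ is small enough, independently of $\eta$, then every $X_v$ is a transitive Anosov vector field with orientable foliations. Outside the collars, its weak stable foliation is transverse to the circle fibers of $E_+$.
\end{proposition}

\begin{proof}
Let $B$ be the hyperbolic double of $\Sigma$, and $\varsigma$ its reflection. Using $-d\varsigma$ on the second half, we see $T^1B$ as $E_+\cup E_-$ glued by $(s,\theta)\mapsto(s,-\theta)$, with the geodesic flow reversed on $E_-$. The flow of $X$ is conjugate to the one obtained from the same two pieces by the gluing map
\begin{equation}\label{e.glue}
\kappa^{-1}\Phi\kappa(s,\theta)=\Big(s+\frac2{w_i}(\psi(\theta)-\theta_i),\,-\theta\Big).
\end{equation}
For $X_v$, a translation of $s$ is added.

Describe the normal bundle of the flow by Jacobi fields $(y,y')$ on $B$. Inside a piece, $y+y'$ grows and $y-y'$ decays at exponential rate $1$. On a torus, $y=\frac{\ell}{2\pi}\cos\theta\,ds$ and $y'=d\theta$. So a crossing acts by $(y,y')\mapsto(y+ay',y')$ with $|a|\leq2\ell$, and $a=0$ near the directions tangent to the torus. By the collar lemma, two successive crossings are separated by a time at least $1$ when $\ell$ is small.

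For small $\ell$, narrow cones around the lines $y=y'$ and $y=-y'$ are therefore strictly invariant and uniformly expanded, in positive and negative time respectively. So the flow is Anosov. The two halves of each cone are preserved, which gives orientability. The fiber direction $y=0$ lies in neither cone. Finally, a volume preserving Anosov flow is transitive.
\end{proof}

We fix such a value of $\ell$.

\subsection{Horizontal orbits and their twist numbers}
An oriented simple arc $\beta\subset\Sigma$ is \emph{admissible} if it joins real points of two different boundary circles, is positively tangent to $V$ at both ends, and has winding number zero with respect to $V$. For admissible arcs $\beta,\beta'$ with the same endpoints, let $b(\beta,\beta')\subset S$ be the simple closed curve formed by $\beta\subset\Sigma_+$ and $\beta'\subset\Sigma_-$. We write $b(\beta)=b(\beta,\beta)$.

\begin{proposition}\label{p.orbits}
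Let $\beta,\beta'$ be admissible arcs from $c_i$ to $c_j$ with the same endpoints. If $\eta$ is small enough, then $b(\beta,\beta')$ is realized by $X$. Its twist number is $0$ if $w_iw_j<0$, and $\pm1$ if $w_iw_j>0$. If $\beta$ is a real segment, then $b(\beta)\times\{0\}$ is itself an orbit.
\end{proposition}

\begin{proof}
The simple closed curve $\beta\cup\varsigma(\beta')\subset B$ crosses $c_i$ and $c_j$ once each and misses the other boundary circles. It is therefore isotopic to a closed geodesic through curves transverse to $\partial\Sigma$. Lift this isotopy to $T^1B$ by unit tangent vectors. Frame each lifted curve by the horizontal lift $\mathbf n$ of its left normal. For the geodesic, this framing is homotopic to the stable framing, since neither is ever tangent to the circle fibers.

At an endpoint of $\beta$ on $c_i$, the field $V$ has an angle $\theta_*\in\{0,\pi\}$, and $\theta_*=\theta_i$ if $|w_i|=2$. So \eqref{e.glue} agrees with the gluing map of $T^1B$ on the band $|\theta-\theta_*|\leq\frac\pi2-2\eta$. The same holds on $c_j$. For small $\eta$, the lifted isotopy meets the tori only inside these bands. The closed geodesic thus gives a periodic orbit of $X$ with positive multipliers. As a framed knot, this orbit is isotopic to the union of the tangent lifts of $\beta$ in $E_+$ and of $\beta'$ in $E_-$, each framed by the horizontal lift $\mathbf n$ of its own left normal. We have removed $\kappa$ here by its isotopy to the identity, which fixes the ends of the arcs and the framing vectors at these ends.

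Since the arcs are admissible, the real lift of $t$ vanishes at both ends of their tangent lifts. An isotopy along the circle fibers, relative to the ends, moves the knot to $b(\beta,\beta')\times\{0\}$. The framing vector $\mathbf n$ still projects to the left normal of each arc. It is a positive multiple of $-\partial_s$ at the initial point and of $\partial_s$ at the final point, where $\partial_s$ is taken at fixed $\theta$. So $dt(\mathbf n)$ has the sign of $-w_i$ at the initial point and the sign of $w_j$ at the final point. In between, $dt(\mathbf n)$ can be changed freely by a homotopy of the framing.

If $w_iw_j<0$, we make $dt(\mathbf n)$ nowhere zero. The framing is then transverse to $S$, and the twist number is $0$. Otherwise we make it vanish once, transversally, on each arc. The closed curve runs backwards along $\beta'$, so at these two points $\mathbf n$ points to opposite sides of the curve in $S$. Hence $\mathbf n$ meets the left normal of the curve exactly once, and the twist number is $\pm1$.

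Finally, a real segment is a geodesic tangent to $V$ and normal to the boundary. Its tangent lift lies in $\{t=0\}$ and is fixed by $\kappa$.
\end{proof}

\subsection{The curves}\label{ss.curves}
Consider the following arcs, all horizontal at their ends.
\begin{itemize}
\item For $1\leq j\leq g$, the arc $\alpha_j$ goes from $p$ to $l_j$, above the holes $1,\dots,j-1$. The arc $\alpha_1$ is a real segment.
\item For $1\leq j<g$, the arc $\alpha'_{j+1}$ goes from $p$ to $l_{j+1}$, above the holes $1,\dots,j-1$ and below hole $j$.
\item The arc $\omega_g$ is the real segment $[r_g,p']$, oriented by $V$.
\item In the even model, for $1\leq j<g$, the arc $\omega_j$ goes from $r_j$ to $p'$ below the holes $j+1,\dots,g$.
\item In the odd model, the arc $\beta_0$ leaves $p'$ through the lower half-plane, crosses the real axis between holes $1$ and $2$, passes just above hole $1$, and turns into $l_1$ from the left.
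\end{itemize}
The arcs $\alpha_j$, $\alpha_j'$, and $\omega_j$ for $j<g$, are taken to be graphs over the real axis. They lie in a region where $V$ has positive real part, so they are admissible. Along $\beta_0$, the tangent vector and $V$ both turn by $+\pi$, so $\beta_0$ is admissible too. We take the arcs $\alpha_j,\omega_j,\beta_0$ of a given model to have disjoint interiors.

For $1\leq j<g$, set
\[
x_j=b([r_j,l_{j+1}]),\qquad e_j=b(\alpha_{j+1},\alpha'_{j+1}),\qquad e_j'=b(\alpha'_{j+1},\alpha_{j+1})=\iota(e_j).
\]
Let $\cB$ consist of the curves $b(\alpha_j)$, $b(\omega_g)$, $e_j$ and $e_j'$, together with
\begin{itemize}
\item the other curves $b(\omega_j)$ and the curve $b(\omega_{g-1},\overline{\omega_{g-1}})$, in the even model;
\item the curve $b(\beta_0)$, in the odd model.
\end{itemize}
Only $w_0$ is positive, and every curve of $\cB$ crosses $c_0$. Fix $\eta$ so that Proposition~\ref{p.orbits} applies to all these curves. Then the curves of $\cB$ have twist number $0$, and the $x_j$ have twist number $\pm1$. Definition~\ref{d.blocks} now gives the semigroup $\cP$ of the model. Item (1) of Theorem~\ref{t.semigroup} follows from Fact~\ref{f.fried} and Propositions~\ref{p.stack} and~\ref{p.anosov}.

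In the sphere $S/\iota$, the arcs $\alpha_{j+1}$ and $\alpha'_{j+1}$ bound a bigon with the two branch points $l_j,r_j$ in its interior. The preimage of this interior is an annulus, bounded by the copy of $\alpha_{j+1}\cup\alpha'_{j+1}$ in $\Sigma_+$ and by its copy in $\Sigma_-$. The preimage of the exterior is bounded by the other pairing of these four arcs, that is, by $e_j$ and $e_j'$. Up to isotopy, $e_j$ and $e_j'$ are therefore the two lifts of a circle surrounding $p,l_j,r_j,l_{j+1}$. They bound a regular neighbourhood of the chain $x_j,b(\alpha_{j+1}),b(\alpha_j)$, and the chain relation \cite[Section 4.4.1]{FM} reads
\begin{equation}\label{e.chain}
\big(\tau_{x_j}^2\,\tau_{b(\alpha_{j+1})}\,\tau_{b(\alpha_j)}\big)^3=\tau_{e_j}\tau_{e_j'}.
\end{equation}
In the same way, $b(\omega_{g-1},\overline{\omega_{g-1}})$ is a lift of a circle surrounding $r_{g-1},l_g,r_g,p'$.

\section{The Dehn twists generate the spin mapping class group}\label{s.generation}

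Let $\jmath$ be any hyperelliptic involution of $S$. Classes in $H_1(S,\ZZ/2)$ correspond to even sets $A$ of branch points in $S/\jmath$, up to complement. The intersection number of $A$ and $A'$ is $|A\cap A'|$ modulo $2$. Colour the branch points black and white, the number of white points being congruent to $g+1$ modulo $2$. Then
\[
q(A)=\tfrac12|A|+\#\{\text{white points of }A\}\pmod 2
\]
is a quadratic form. By counting, every quadratic form comes from exactly one such colouring, up to exchange of the colours.

For the involution $\iota$, we colour $p,l_1,\dots,l_g$ black and $r_1,\dots,r_{g-1}$ white. The points $r_g,p'$ are white in the even model and black in the odd one. This defines the form $q$ of each model. In the even model $q$ vanishes on the Lagrangian spanned by the $c_i$, so its Arf invariant is $0$. The odd form is obtained by adding the intersection with $b(\omega_g)$, a class on which $q=1$. So its Arf invariant is $1$.

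For a non-separating curve $c$, the twist $\tau_c$ preserves $q$ exactly when $q(c)=1$. We have $q=1$ on $\cB$, and $q(x_j)=0$. Also $\delta\in\Mod[q]$. Indeed $\delta$ preserves the colours, except in the even model of genus two, where it exchanges them.

\begin{proposition}\label{p.generation}
The group $G$ generated by $\delta$, the $\tau_b$ with $b\in\cB$, and the $\tau_{x_j}^2$ is $\Mod[q]$.
\end{proposition}

Other generating sets for these groups are given by Hirose \cite{Hirose} and Hamenst\"adt \cite{Ham}. We give a direct proof for ours. As in \cite{Hirose}, the point is to show that $G$ contains the level $2$ subgroup.

\subsection{Good curves}
A non-separating curve $c$ is \emph{good} if either $q(c)=1$ and $\tau_c\in G$, or $q(c)=0$ and $\tau_c^2\in G$. The group $G$ permutes the good curves.

Given $\jmath$, a \emph{$2$-curve} is the preimage of an arc joining two branch points. The arc is \emph{mixed} if its ends have different colours. A \emph{$4$-curve} is one of the two lifts of the boundary of a disc containing four branch points. Its \emph{type} is the number of points of each colour in the disc. We call $\jmath$ \emph{good} if all its $2$-curves and $4$-curves are good.

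Suppose that the arc of a $2$-curve $x$ crosses once the boundary of the disc of a $4$-curve $e$. Then $x$ and $e$ meet once, and
\begin{equation}\label{e.swap}
\tau_e^{\pm1}(x)=\tau_x^{\mp1}(e).
\end{equation}
Since $\tau_x$ lifts the half-twist along the arc, this curve is a $4$-curve. Its disc is obtained from that of $e$ by exchanging the two ends of the arc.

We use two standard facts on braids. The half-twists along the edges of an embedded tree generate the braid group of a neighbourhood of the tree \cite{Serg}. The subgroup of the braid group $B_{k+l}$ preserving the set of the first $k$ points is generated by $B_k\times B_l$ and the square of the $k$-th standard generator.

\begin{lemma}\label{l.tree}
Suppose that the branch points of $\jmath$ are the vertices of an embedded tree with at most one mixed edge, all of whose edges lift to good curves.
\begin{enumerate}
\item All $2$-curves are good, and $G$ contains every lift of a colour-preserving mapping class of $S/\jmath$. In particular, whether a $4$-curve is good depends only on its type.
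\item A $4$-curve with $q=0$ is good if there is a good $4$-curve whose type differs from its own by the colour of one point.
\end{enumerate}
\end{lemma}

\begin{proof}
By the facts above, $G$ contains a lift of every colour-preserving class. These classes act transitively on the arcs whose ends have given colours, so all $2$-curves are good. The usual formula $\jmath=\tau_1\cdots\tau_{2g}\tau_{2g+1}^2\tau_{2g}\cdots\tau_1$ along a chain lifts a pure braid. So $\jmath$ is a product of even powers of twists about $2$-curves, and $\jmath\in G$. This proves (1).

For (2), let $e$ be the given curve. Choose a mixed $2$-curve $x$ as in \eqref{e.swap} such that $e'=\tau_x(e)$ has the good type. Then $q(e')=1$, so $\tau_{e'}\in G$. Hence $e=\tau_x^{-1}(e')=\tau_{e'}(x)$ is good.
\end{proof}

\begin{lemma}\label{l.move}
Let $g\geq3$, and let $\jmath$ be a good involution for which both colours occur. Let $e$ be a $4$-curve with disc $\Delta$, and $f=\tau_e^{\pm1}$. Then $f\jmath f^{-1}$ is good. If the four points of $\Delta$ are black, it suffices to assume that the $2$-curves of $\jmath$, and its $4$-curves with at least three black points, are good.
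\end{lemma}

\begin{proof}
If $q(e)=1$, then $f\in G$ and there is nothing to prove. Assume $q(e)=0$. The $2$-curves and $4$-curves of $f\jmath f^{-1}$ are the images $f(y)$ of those of $\jmath$, and $q(f(y))=q(y)+\langle e,y\rangle$. So the new colouring, read on $S/\jmath$, is obtained by reversing the colours inside $\Delta$. In the rest of the proof we use the new colours.

Join the branch points by an embedded path in the following order: black outside $\Delta$, black inside, white inside, white outside. We can do so with each edge crossing $\partial\Delta$ at most once. Let $x$ be the lift of an edge. Then $f(x)$ is either $x$ or, by \eqref{e.swap}, a $4$-curve of $\jmath$ sharing three points with $\Delta$. So $f(x)$ is good, and Lemma~\ref{l.tree} applies to $f\jmath f^{-1}$.

If only one colour occurs, then $e=f(e)$ represents the only type, and we are done. Otherwise, by Lemma~\ref{l.tree}(2), it suffices to treat a type with three points of one colour, the majority colour, and one point of the other. The disc $\Delta$ contains $0$, $2$ or $4$ points of the majority colour.

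If it contains $2$ or $4$, the type is obtained from $\Delta$ by exchanging one point. By \eqref{e.swap} it is represented by $y=f^{-1}(x)$ for a $2$-curve $x$, and $f(y)=x$ is good. If it contains none, then some point outside $\Delta$ has the minority colour, since otherwise the old colouring would have had only one colour. So the type is represented by a curve $y$ whose disc is disjoint from $\Delta$, and $f(y)=y$ is good.

When the old colours in $\Delta$ are all black, each $4$-curve of $\jmath$ whose goodness we have used has at least three black points in the old colouring. This gives the last assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{p.generation}}

\begin{lemma}\label{l.start}
Lemma~\ref{l.tree} applies to $\iota$. If $g\geq3$, there is a good involution for which both colours occur.
\end{lemma}

\begin{proof}
In the even model, use the tree formed by the $\alpha_j$, the $\omega_j$ and $[r_1,l_2]$. The good curves $e_1$ and $b(\omega_{g-1},\overline{\omega_{g-1}})$ represent the two types with $q=1$. So $\iota$ is good.

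In the odd model, the arcs $\alpha_j$, $\beta_0$ and $\omega_g$ form a tree on the black points. The segments $[r_j,l_{j+1}]$ with $2\leq j<g$ attach to this tree all the white points except $r_1$, without crossing it. The half-twists along the black edges and the full twists along these segments generate the group of classes obtained by braiding the black points in the complement of the white ones. This group is transitive on black arcs. It is also transitive on discs containing exactly three black points and a given white point $r_j$. As $e_j$ and $e_j'$ are good, all black $2$-curves and all $4$-curves with exactly three black points are good.

Let $x$ be a white $2$-curve. Choose a $4$-curve $e$ with three black points as in \eqref{e.swap}. Then $\tau_e\in G$, and $\tau_e(x)$ is again a $4$-curve with three black points. So $x$ is good. Lemma~\ref{l.tree} now applies to any tree whose only mixed edge is $[r_1,l_2]$, and it shows that $4$-curves with four black points are good. For $g\geq3$, the last assertion of Lemma~\ref{l.move} gives a good involution, with $g-1$ black and $g+3$ white points.
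\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.generation}]
If $g=2$, every mapping class is a lift from $S/\iota$ \cite[Section 9.4]{FM}. So $\Mod[q]$ consists of the lifts that preserve or exchange the colours. The former lie in $G$ by Lemmas~\ref{l.start} and~\ref{l.tree}. An exchange is only possible in the even model, where $\delta$ provides one.

Let $g\geq3$, and let $\jmath_0$ be given by Lemma~\ref{l.start}. The Humphries generators of $\Mod(S)$ are twists about $2$-curves and about one $4$-curve. So every conjugate of $\jmath_0$ is reached by a sequence $\jmath_0,\jmath_1,\dots$ of moves as in Lemma~\ref{l.move}. We show by induction that every $\jmath_k$ is good.

If both colours occur for $\jmath_k$, then $\jmath_{k+1}$ is good by Lemma~\ref{l.move}. Otherwise $k\geq1$, and $G$ contains all lifts from $S/\jmath_k$. These act transitively on the $4$-curves of $\jmath_k$, and $G$ also contains the squares of the twists about those curves. So an element of $G$ carries the $2$-curves and $4$-curves of $\jmath_{k-1}$ to those of $\jmath_{k+1}$, which is therefore good.

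Every non-separating curve is a $2$-curve for some involution, and so is good. The squares of non-separating twists generate the kernel of $\Mod(S)\to\Sp(2g,\ZZ/2)$ \cite{Humphries}. For $g\geq3$, the transvections along vectors with $q=1$ generate the orthogonal group of $q$ \cite{Dieudonne}. Hence $G=\Mod[q]$.
\end{proof}

\section{From the semigroup to a group}\label{s.cancel}

Fix one of the two models. A normal subgroup $N$ of $\Mod(S)$ is \emph{absorbing} if it meets $\delta\cP$. Equivalently, the image of $\cP$ in $\Mod(S)/N$ contains $\delta^{-1}$.

\begin{lemma}\label{l.group}
If $N$ is absorbing, then $\cP N=\Mod[q]N$, and $\cP\cap N$ generates the group $\Mod[q]\cap N$.
\end{lemma}

\begin{proof}
The image of $\cP$ contains $\delta^{\pm1}$. It therefore contains $\tau_b^{\pm1}$ for $b\in\cB$, and $\tau_{x_j}^{2\epsilon_j}$. Relation \eqref{e.chain}, or its inverse, writes $\tau_{x_j}^{-2\epsilon_j}$ as a product of these elements. The first claim now follows from Proposition~\ref{p.generation}.

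Let $H$ be the group generated by $\cP\cap N$. Given $u\in\cP$, choose $u'\in\cP$ with $uu'\in N$. For $y\in\cP\cap N$ we have
\[
uyu^{-1}=(uyu')(uu')^{-1}\in H,\qquad u^{-1}yu=(u'u)^{-1}(u'yu)\in H.
\]
So $H$ is normal in $\Mod[q]$. The image of $\cP$ in $\Mod[q]/H$ is a group, hence is everything. An element of $\Mod[q]\cap N$ is thus congruent modulo $H$ to an element of $\cP\cap N$, and lies in $H$.
\end{proof}

\begin{proposition}\label{p.absorbing}
The subgroups $N$ of Theorem~\ref{t.main} are absorbing.
\end{proposition}

As $\delta\cP$ is closed under positive powers, we may ignore the passage to a finite index subgroup. We treat the Torelli group first.

Let $L\subset H_1(S,\QQ)$ be the Lagrangian spanned by the $c_i$, which satisfy $\sum_ic_i=0$. We let $\mathrm{Sym}^2H_1(S,\QQ)$ act on homology by $y^2(x)=\langle y,x\rangle y$. The sign of the intersection form is chosen so that $\tau_y$ acts as $e^{y^2}=1+y^2$. Put $b_i=b(\alpha_i)$ for $1\leq i<g$, and $b_g=b(\omega_g)$. Orient these curves so that
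\[
\langle c_0,b_i\rangle=1,\qquad\langle c_i,b_i\rangle=-1,\qquad\langle c_j,b_i\rangle=0\quad(j\neq0,i).
\]
If $U\in\mathrm{Sym}^2L$ and $\langle Ub,b\rangle=0$, then on homology
\begin{equation}\label{e.second}
\tau_b^{k}\,e^U\,\tau_b^{-2k}\,e^U\,\tau_b^{k}\,e^U=\exp\big(3U+2k(Ub)^2\big).
\end{equation}
Indeed the vectors $b$, $b+Ub$, $b+2Ub$ are pairwise orthogonal, and $b^2-2(b+Ub)^2+(b+2Ub)^2=2(Ub)^2$.

\subsection{The Torelli group in genus at least three}
Here $\delta$ acts as $e^Q$, where $Q=\sum_i(2/w_i)c_i^2$. Let $\cC$ be the set of $U\in\mathrm{Sym}^2L$ such that some word acts as $e^U$. It is an additive semigroup containing $Q$. Let $\cU$ be the set of $U\in\mathrm{Sym}^2L$ such that $nQ+m\ZZ U\subset\cC$ for some integers $n,m\geq1$. It is a rational vector space. It suffices to show that $Q\in\cU$. For then $\cC$ contains a negative multiple of $Q$, and hence $-Q$.

\begin{lemma}\label{l.boot}
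Let $b\in\cB$ and $Q'\in Q+\cU$ satisfy $\langle Q'b,b\rangle=0$. Then $(Q'b)^2\in\cU$. If moreover $U\in\cU$ and $\langle Ub,b\rangle=0$, then $(Q'b)(Ub)$ and $(Ub)^2$ lie in $\cU$.
\end{lemma}

\begin{proof}
Write $Q'=Q+U_0$, with $nQ+m\ZZ U_0\subset\cC$. Let $r\geq n+2K$ be a multiple of $m$. Then some word $u$ acts as $\exp(rQ'-2KQ)$. By \eqref{e.second}, the word
\[
(\delta^K\tau_b^k\delta^K)\,u\,(\delta^K\tau_b^{-2k}\delta^K)\,u\,(\delta^K\tau_b^k\delta^K)\,u
\]
acts as $\exp(3rQ'+2kr^2(Q'b)^2)$, for every $k\in\ZZ$. Adding $nQ-3rU_0\in\cC$ gives the first claim. The second follows by applying the first to $Q'+U$ and $Q'-U$.
\end{proof}

\emph{The even model.} The vectors $y_i=c_0+c_i$, for $1\leq i\leq g$, span $L$. We have $Qb_i=2y_i$ and $\langle y_i,b_i\rangle=0$, so $y_i^2\in\cU$. For distinct $i,j,k$, take $U=y_j^2-y_k^2$. Then $Ub_i=y_j-y_k$ is orthogonal to $b_i$, so $(y_j-y_k)^2\in\cU$. As $g\geq3$, this gives $\cU=\mathrm{Sym}^2L$.

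\emph{The odd model.} The vector $z=Qb_g=c_0+c_g$ is orthogonal to $b_g$, so $z^2\in\cU$. For $j<g$, the vector $y_j=(Q+z^2)b_j=c_0+2c_j+z$ is orthogonal to $b_j$, so $y_j^2\in\cU$. For distinct $i,j<g$, take $U=y_j^2-4z^2$. Then $Ub_i=2(y_j-2z)$ is orthogonal to $b_i$, so $(y_j-2z)^2$ and $y_i(y_j-2z)$ lie in $\cU$. As $g\geq3$, all the products $y_jz$ and $y_iy_j$ lie in $\cU$. Finally $z$ and the $y_j$ span $L$, because $\sum_{j}y_j=(g-1)(c_0+z)-2z$. Again $\cU=\mathrm{Sym}^2L$.

\subsection{The Torelli group in genus two}
The curves $b_1$ and $b_2$ come from disjoint real segments, so each $\tau_{b_1}^m\tau_{b_2}^n\delta$ is a block. It suffices to find a word $W=u\delta u'$ acting with finite order on homology, where $u=\tau_{b_1}^m\tau_{b_2}^n$ and $u'$ is a word or is empty. Indeed, the image of $\cP$ in $\Sp(4,\ZZ)$ then contains successively $W^{-1}$, $u=(u^2\delta u')W^{-1}$ and $\delta^{-1}=u'W^{-1}u$.

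Let $R=mb_1^2+nb_2^2$, let $U\in\mathrm{Sym}^2L$, and put $A=e^Re^U$. Then $2-A-A^{-1}=-(RU+UR)$. This operator preserves $L$ and the span of $b_1,b_2$, and its two restrictions are adjoint to each other. On the span of $b_1,b_2$, its matrix is
\begin{equation}\label{e.matrix}
\begin{pmatrix}m&0\\0&n\end{pmatrix}\big(\langle Ub_i,b_j\rangle\big)_{i,j}.
\end{equation}

\emph{The odd model.} Take $W=\tau_{b_1}^{-5}\tau_{b_2}\delta$, so that $U=c_0^2-2c_1^2-c_2^2$. The matrix \eqref{e.matrix} is $\left(\begin{smallmatrix}5&-5\\1&0\end{smallmatrix}\right)$, with characteristic polynomial $x^2-5x+5$. This gives $A^2+A+1+A^{-1}+A^{-2}=0$, so $A^5=1$.

\emph{The even model.} Now $\delta$ acts as $-e^Q$ with $Q=c_0^2-c_1^2-c_2^2$. We have $Qb_1=-c_2$ and $Qb_2=-c_1$. Take
\[
W=(\tau_{b_1}\tau_{b_2}^{-2}\delta)\,(\tau_{b_1}^{2}\delta\,\tau_{b_1}^{-4}\delta\,\tau_{b_1}^{2}\delta)\,(\tau_{b_2}^{6}\delta\,\tau_{b_2}^{-12}\delta\,\tau_{b_2}^{6}\delta).
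\]
By \eqref{e.second}, $W$ acts as $-A$, with $(m,n)=(1,-2)$ and $U=7Q+12c_1^2+4c_2^2$. The matrix \eqref{e.matrix} is $\left(\begin{smallmatrix}12&7\\-14&-8\end{smallmatrix}\right)$, with characteristic polynomial $x^2-4x+2$. This gives $(A+A^{-1})^2=2$, so $A^4=-1$.

\subsection{Nilpotent quotients of the Torelli group}
We use twice the following remark. If a subsemigroup of a finitely generated abelian group $Z$ spans a dense convex cone in $Z\otimes\RR$, then it is a subgroup. Indeed a dense convex cone is the whole space. So the opposite of each element is a non-negative rational combination of elements, and one clears denominators and torsion.

Let $g\geq3$. By Johnson \cite{JohnsonI,JohnsonIII}, the group $\Tor(S)$ is finitely generated, and $H_1(\Tor(S),\RR)$ is equivariantly isomorphic to $\bigwedge^3H/H$, where $H=H_1(S,\RR)$. In particular, $\iota$ acts on it as $-1$. The semigroup $\cP_0=\cP\cap\Tor(S)$ generates $\Tor(S)$, by Lemma~\ref{l.group}. We claim that it maps onto every nilpotent quotient $T$ of $\Tor(S)$.

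Choose $u\in\cP$ acting as $-1$ on $H$. For $y\in\cP_0$ and $n\geq1$, the element $uy^nu\in\cP_0$ has class $-n[y]+[u^2]$ in $H_1(\Tor(S),\RR)$. So the closed convex cone spanned by $\cP_0$ is symmetric, and is therefore the whole space. By the remark, the claim holds when $T$ is abelian.

We continue by induction on the nilpotency class. Let $Z$ be the last non-trivial term of the lower central series of $T$. Let $x\in T$, and let $y$ lie in the term preceding $Z$. By induction, the image of $\cP_0$ contains elements $x_\pm,y_\pm$ congruent to $x^{\pm1},y^{\pm1}$ modulo $Z$. For some $z\in Z$ and all $n\geq1$, it then contains
\[
x_+^ny_+^nx_-^ny_-^n=[x,y]^{n^2}z^n\qquad\text{and}\qquad y_+^nx_+^ny_-^nx_-^n=[x,y]^{-n^2}z^n.
\]
The commutators $[x,y]$ generate $Z$. By the remark, the image of $\cP_0$ meets $Z$ in a subgroup. As it also maps onto $T/Z$, it is a group, and so equals $T$.

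Finally, choose $W\in\delta\cP\cap\Tor(S)$. Given a term of the lower central series, the claim provides $y\in\cP_0$ such that $Wy$ lies in this term. This completes the proof of Proposition~\ref{p.absorbing}.\qed

\section{Hyperbolic representatives of bounded volume}\label{s.hyperbolic}

\subsection{Making a word pseudo-Anosov}
Let $d$ be the distance in the curve graph of $S$. This graph is Gromov hyperbolic, and pseudo-Anosov classes act on it loxodromically \cite{MM}.

\begin{lemma}\label{l.unbounded}
If $N$ is absorbing, then $\cP\cap N$ has unbounded orbits in the curve graph.
\end{lemma}

\begin{proof}
Since $\Tor(S)$ is absorbing, $\cP$ maps onto a finite index subgroup of $\Sp(2g,\ZZ)$. Such a subgroup contains a matrix all of whose representatives are pseudo-Anosov \cite{Rivin}. So $\cP$ contains a pseudo-Anosov class $f$. For each $n\geq1$, choose $u_n\in\cP$ with $f^nu_n\in N$.

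Suppose that $\cP\cap N$ moves a vertex $o$ by at most $C$. For $y\in\cP\cap N$, the element $f^nyf^{-n}=(f^nyu_n)(f^nu_n)^{-1}$ moves $o$ by at most $2C$. So $y$ fixes the point at infinity $\lim f^{-n}(o)$. By Lemma~\ref{l.group}, a finite index subgroup of $N$ fixes this point. An infinite normal subgroup contains two independent pseudo-Anosov classes \cite{Ivanov}, so $N$ must be finite. Then $\cP$ contains the identity. This is impossible, since $S\times\SS^1$ carries no Anosov flow \cite{Ghys}.
\end{proof}

\begin{lemma}\label{l.filling}
Let $b$ be an essential simple closed curve, and let $y,z\in\Mod(S)$ satisfy $d(b,y(b))\geq3$ and $d(b,z(b))\geq3$. For large $m$, the mapping tori of $\tau_b^my\tau_b^{-m}z$ are hyperbolic, and they form infinitely many homeomorphism types.
\end{lemma}

\begin{proof}
These manifolds are Dehn fillings of the exterior of two curves lying in two fibers of $M_{yz}$. The exterior is irreducible. It is not Seifert fibered, since it has boundary and contains a closed incompressible surface of genus $g$.

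Put an incompressible torus in minimal position with the two fibers, in the complement of the curves. It cannot lie in a product $S\times[0,1]$, so it is cut into incompressible annuli. An annulus joining the two ends of a product would give an essential curve disjoint from both $b$ and $y(b)$, or from both $b$ and $z(b)$. This is excluded. So each annulus is parallel to an annulus of a fiber, and by minimality the latter contains the drilled curve. The two innermost annuli around that curve form a peripheral torus, which must be the whole torus.

The exterior is thus hyperbolic \cite{Thurston}. By the hyperbolic Dehn filling theorem \cite{Notes}, the fillings are hyperbolic for large $m$, and their systoles tend to $0$.
\end{proof}

\begin{proposition}\label{p.pA}
Let $N$ be absorbing. There is a constant $C$ such that, for every word $W$, there are pseudo-Anosov words $W'WW''\in WN$ with infinitely many different mapping tori, where $W'$ and $W''$ have at most $C$ blocks. The factor $W''$ may be empty.
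\end{proposition}

\begin{proof}
Fix $b\in\cB$ and a word $u_0\in\delta^{-K}N$. Put $u=u_0\delta^K$ and $u'=\delta^Ku_0$. Then $u,u'\in N$, and $u\tau_b^mu'$ is a word whose number of blocks does not depend on $m$. By Lemma~\ref{l.unbounded}, there is $a\in\cP\cap N$ with $d(b,u'au(b))\geq3$ and $d(u(b),au(b))\geq6$. By the triangle inequality, for every $W$ one of the choices $W''\in\{1,a\}$ gives $d(b,u'WW''u(b))\geq3$. The word
\[
(u\tau_b^mu')\,a\,(u\tau_b^{-m}u')\,W\,W''
\]
lies in $WN$. It is conjugate to $\tau_b^my\tau_b^{-m}z$, with $y=u'au$ and $z=u'WW''u$. Lemma~\ref{l.filling} concludes.
\end{proof}

Together with Lemma~\ref{l.group}, this proves item (2) of Theorem~\ref{t.semigroup}.

\begin{proof}[Proof of Corollary~\ref{c.small}]
In each model, apply Proposition~\ref{p.pA} to the Torelli group and to a word $W\in\delta\cP\cap\Tor(S)$. After a cyclic permutation, we get a pseudo-Anosov element of $\delta\cP\cap\Tor(S)$. Call these two elements $f_0$ and $f_1$. A normal subgroup containing non-trivial powers of both is absorbing in both models. So is a normal subgroup containing a non-trivial power of a non-separating twist, since it contains $\delta^n$ for some $n\geq2$. Conclude by \eqref{e.spin} and Theorem~\ref{t.semigroup}.
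\end{proof}

\subsection{Bounding the number of blocks}

\begin{proposition}\label{p.bounded}
Let $N$ be as in Theorem~\ref{t.main}. There is a constant $C$ such that every element of $\Mod[q]/N$ is represented by a word with at most $C$ blocks.
\end{proposition}

\begin{proof}
Call a subset of $\Mod[q]/N$ \emph{bounded} if it is represented by words with boundedly many blocks. Finite sets are bounded, by Proposition~\ref{p.absorbing} and Lemma~\ref{l.group}. A product of two bounded sets is bounded. The group $\Mod[q]$ is transitive on the non-separating curves with $q=1$, as one sees by completing two such curves to geometric symplectic bases with the same values of $q$. So the cyclic group generated by the twist about any such curve is bounded.

We first find a bounded set that maps onto the image of $\Mod[q]$ in $\Sp(2g,\ZZ)$. By Tavgen \cite{Tavgen}, for $g\geq2$ the group $\Sp(2g,\ZZ)$ is a product of finitely many root subgroups. The elements of a root subgroup are of the form $e^{ny^2}$ or $e^{2nxy}=e^{n(x+y)^2}e^{-nx^2}e^{-ny^2}$, where $x,y$ are distinct orthogonal vectors of a symplectic basis. So $\Sp(2g,\ZZ)$ is a product of finitely many groups $\{e^{ny^2}\}_{n\in\ZZ}$ with $y$ primitive.

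Write each exponent as an even number plus $0$ or $1$, and move the remainders to the right. Every matrix becomes a product of boundedly many factors $e^{2ny^2}$ and one factor $F$, where $y$ and $F$ range over finite sets. If the matrix preserves $q$, so does $F$. A factor with $q(y)=1$ comes from a bounded cyclic group. If $q(y)=0$, choose $x$ orthogonal to $y$, with $q(x)=1$, such that $x,y$ are part of a basis. Then
\[
e^{2ny^2}=e^{n(x+y)^2}e^{n(x-y)^2}e^{-2nx^2},
\]
and $q(x\pm y)=1$. This gives the required set.

It remains to show that $\Tor(S)/N$ is bounded. For $g=2$ it is finite. Let $g\geq3$. The bounding pair maps $\tau_c\tau_{c'}^{-1}$ with $q(c)=1$ span a non-zero $\Mod[q]$-invariant subspace of $\bigwedge^3H/H$. This representation is irreducible under finite index subgroups of $\Sp(2g,\ZZ)$. So finitely many of these maps, say $z_1,\dots,z_r$, span it. They then generate a finite index subgroup of every nilpotent quotient of $\Tor(S)$.

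A nilpotent group generated by the $z_i$ is a finite product of the cyclic groups $\langle z_i\rangle$, with repetitions. This follows by induction along the lower central series, because $[z_{i_1}^n,z_{i_2},\dots,z_{i_k}]$ and $[z_{i_1},\dots,z_{i_k}]^n$ agree modulo the next term. Each $\langle z_i\rangle$ is bounded, as the two twists in $z_i$ commute. Since $\Tor(S)/N$ is nilpotent modulo a finite normal subgroup, it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, item (1)]
By \eqref{e.spin} we may assume that $\varphi\in\Mod[q]$. For later use, we introduce an arbitrary even integer $n\geq2$. Apply Proposition~\ref{p.bounded} to $\delta^{-n}\varphi$, multiply the resulting word on the left by $\delta^n$, and apply Proposition~\ref{p.pA}. We obtain pseudo-Anosov elements of $\varphi N$, with infinitely many different mapping tori, each conjugate to a word
\begin{equation}\label{e.padded}
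\delta^nu,\qquad\text{where $u$ has at most $C=C(g,N)$ blocks.}
\end{equation}
These mapping tori carry transitive Anosov flows by Theorem~\ref{t.semigroup}.

Whatever the value of $n$, a word \eqref{e.padded} is a product of boundedly many powers of twists about curves from a fixed finite list. Its mapping torus is therefore a Dehn filling of one of finitely many link exteriors in $S\times\SS^1$. Dehn filling does not increase simplicial volume \cite[Chapter 6]{Notes}. So the volumes are bounded by a constant $\Lambda(g,N)$, independent of $\varphi$ and $n$.
\end{proof}

\section{Many Anosov flows on the same manifold}\label{s.many}

\subsection{A translation length}
Let $Y$ be a topological Anosov flow on a closed $3$-manifold. We recall some classical facts about its lift to the universal cover; see \cite{BM}. The orbit space is a plane with two transverse foliations by properly embedded lines. Each weak leaf separates. A stable leaf and an unstable leaf meet in at most one orbit. A leaf contains at most one orbit invariant under a given non-trivial deck transformation. Finally, for two stable leaves $L,L'$, the orbits of $L$ whose unstable leaf meets $L'$ form an interval.

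Consider the connected graph whose vertices are the weak stable and weak unstable leaves of the lift, with an edge between two leaves that meet. For an element $\gamma$ of the fundamental group, set
\[
\|\gamma\|_Y=\lim_{i\to\infty}\frac{\operatorname{dist}(L,\gamma^iL)}{2i}.
\]
This does not depend on the leaf $L$, and it is a function of the conjugacy class of $\gamma$. An orbit equivalence, even one reversing time, induces an isomorphism of fundamental groups that preserves this function.

\subsection{Changing the flow in a long slab}
Consider a word \eqref{e.padded} with hyperbolic mapping torus. In the even model of genus two, we assume that it preserves the colours. Then $\delta$ occurs in it with even total exponent. So in all cases the manifold before surgery, given by Proposition~\ref{p.stack}, is a cyclic cover of $M$.

The factor $\delta^n$ corresponds to a slab without surgery. After adding a constant to the real lift of $t$, this slab is $\{0\leq t\leq2\pi\nu\}$. Here $\nu=n$, or $\nu=n/2$ in the exceptional case of Convention~\ref{c.half}.

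\begin{proposition}\label{p.many}
There is $c>0$ such that the following holds for large $n$. The mapping torus of $\delta^nu$ carries transitive Anosov flows $Y_j$ with orientable foliations, indexed by the integers $0\leq j\leq c\nu$, and its fundamental group contains an element $\gamma$ with
\[
\|\gamma\|_{Y_j}=\nu+j+o(\nu).
\]
The error term is uniform in $j$ and in the word $u$ of at most $C$ blocks.
\end{proposition}

\begin{proof}
The constants below do not depend on $n$, $j$ or $u$.

\smallskip\noindent\emph{Step 1: the flows.}
Choose a function $v(t)$ on the slab, equal to $0$ near the bottom and to $2\pi j$ near the top. Given $\varepsilon>0$, we can arrange that $|v'|,|v''|\leq\varepsilon$ for all $j\leq c\nu$, provided that $c$ is small and $\nu$ is large.

The product coordinates $(x,t)$ of $E_+$ extend slightly across the tori, with $x=(\rho,s)$. On this neighbourhood of $E_+$ in the slab, put $R(x,t)=(x,t+v(t))$. Let $\chi_+$ be a function of $x$ supported there and equal to $1$ on $E_+$. On the slab, replace $X$ by
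\[
X^j=\chi_+\,R^*X+(1-\chi_+)\,X_{v(t)}.
\]
This field equals $X$ near the two ends of the slab, and we extend it by $X$. On a region where $t$ stays within a bounded distance of some value $t_0$, it is $O(\varepsilon)$-close to $X_{v(t_0)}$ in the $C^1$ topology.

The $X_v$ form a compact family of Anosov vector fields, by Proposition~\ref{p.anosov}. They satisfy the cone criterion for a common time, with narrow cone fields depending continuously on $v$. For small $\varepsilon$, the field $X^j$ thus satisfies the criterion for the cones of $X_{v(t)}$. So $X^j$ is Anosov with orientable foliations, and its local product structure holds at a uniform scale. Its weak stable foliation is transverse to the fibers of $E_+$ outside the collars.

The surgeries take place outside the slab, along the same framed orbits for all $j$. They produce flows $Y_j$ on the mapping torus of $\delta^nu$. These are transitive, since this manifold is hyperbolic. By Fact~\ref{f.fried} they are orbit equivalent to smooth Anosov flows. We work with the topological flows themselves.

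The map $\kappa^{-1}R$ conjugates $Y_j$, on the part of the slab lying over $E_+$, to the lifted geodesic flow on a region of $\Sigma\times\RR$. This region contains $\Sigma\times[C_1,\,2\pi(\nu+j)-C_1]$. We call the second coordinate in this region the \emph{height}.

\smallskip\noindent\emph{Step 2: the loop $\gamma$.}
The upper half of $\Sigma$ is a right-angled polygon with $g+1\geq3$ disjoint real sides. The product of the reflections in three of them is a glide reflection. Its axis projects to a closed geodesic $a\subset\Sigma$, which complex conjugation maps to itself preserving its direction. Conjugation reverses angles measured from $V$, so $a$ has winding number zero. In particular $a$ is not a boundary curve, and it lifts to closed orbits in $\Sigma\times\RR$.

Pick a point $x_0\in a$ outside the collars. Let $\sigma=\{x_0\}\times[0,2\pi\nu]$, in the part of the slab over $E_+$. We coorient the stable foliation so that $\sigma$ is positively transverse to it. Close $\sigma$ up by a path $\sigma'$ through the slabs of $u$, avoiding the surgery orbits. Let $\gamma$ be the class of the resulting loop.

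There are finitely many possible sequences of slabs for $u$. So we can take $\sigma'$ of bounded length and at a definite distance from the surgery orbits. It is then covered by at most $C_2$ local product boxes that the surgeries do not affect.

\smallskip\noindent\emph{Step 3: some leaves.}
View the universal cover $\widetilde\Sigma$ as a convex subset of $\HH^2$. Let $h\in\pi_1(\Sigma)$ represent $a$, and let $\tilde x_0$ be a lift of $x_0$ on the axis of $h$. Identify the universal cover of $\partial\HH^2$ with $\RR$, so that the vector at $\tilde x_0$ of height $\xi$ points towards $\xi$. Each geodesic orbit in $\widetilde\Sigma\times\RR$ then has a forward endpoint $\xi\in\RR$. We normalize its backward endpoint $\zeta$ by $\zeta<\xi<\zeta+2\pi$.

Let $F\subset\partial\HH^2$ be a set of $m\geq4$ fixed points of conjugates of $h$. We require that it contain the two fixed points of $h$, and a point on each side of the axis of $h$. This is possible because $a$ is not a boundary curve. Let $\widetilde F\subset\RR$ be the preimage of $F$. Choose a compact convex set $\Omega\subset\widetilde\Sigma$ which contains $\tilde x_0$ and meets every geodesic with both endpoints in $F$.

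For $\xi\in\widetilde F$, the vectors over $\Omega$ with forward endpoint $\xi$ have forward orbits that stay over $\widetilde\Sigma$ and converge to one lift of a closed orbit. As $a$ has winding number zero, their heights stay within a constant $C_F$ of $\xi$. The same holds in negative time for the vectors with a given backward endpoint $\zeta\in\widetilde F$.

From now on, we only consider points of $\widetilde F$ in the interval
\[
I=[\,C_1+C_F,\ 2\pi(\nu+j)-C_1-C_F\,].
\]
For these, the above half-orbits are half-orbits of $Y_j$. Map them to the universal cover of the mapping torus by a fixed lift of the inclusion. We obtain stable leaves $L(\xi)$ and unstable leaves $U(\zeta)$ of $Y_j$. The lift $\tilde\sigma$ of $\sigma$ crosses $L(\xi)$ at height $\xi$, and
\begin{equation}\label{e.meet}
U(\zeta)\text{ meets }L(\xi)\quad\text{whenever}\quad\zeta<\xi<\zeta+2\pi.
\end{equation}

\smallskip\noindent\emph{Step 4: the upper bound.}
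Number the points $\xi_i$ of $\widetilde F$ in increasing order, so that $\xi_{i+m}=\xi_i+2\pi$. By \eqref{e.meet}, the leaf $U(\xi_i)$ meets both $L(\xi_{i+1})$ and $L(\xi_{i+m-1})$. So two edges of the graph advance the index by $m-2$. The path $\sigma'$, and the two ends of $\sigma$ with height outside $I$, are covered by a number of product boxes that is bounded in terms of $F$. Hence
\[
\|\gamma\|_{Y_j}\leq\frac{m}{m-2}\,(\nu+j)+C_F'.
\]
As $m$ is arbitrary, $\|\gamma\|_{Y_j}\leq\nu+j+o(\nu)$.

\smallskip\noindent\emph{Step 5: the lower bound.}
Now fix $F$. Let $y_k\in I$ be the lifts of the fixed points of $h$, in increasing order, so that $y_{k+2}=y_k+2\pi$. The leaf $L_k=L(y_k)$ contains the orbit $a_k$ with endpoints $y_{k-1}$ and $y_k$. As $a$ has winding number zero, $h$ preserves each $a_k$. It moves $a_k$ and $a_{k+1}$ in opposite directions with respect to the flow, so these two orbits are distinct.

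We claim that no unstable leaf meets both $L_{k-1}$ and $L_{k+1}$, when $y_{k-2}$ and $y_{k+1}$ lie in $I$. Let $I_\pm$ be the interval of orbits of $L_k$ whose unstable leaf meets $L_{k\pm1}$. It does not contain $a_k$. Otherwise the unstable leaf of $a_k$ would meet $L_{k\pm1}$ in an $h$-invariant orbit, which would have to equal both $a_k$ and $a_{k\pm1}$.

By \eqref{e.meet}, $I_+$ contains an orbit with backward endpoint in $(y_{k-1},y_k)$, and $I_-$ contains one with backward endpoint in $(y_{k-2},y_{k-1})$. These two orbits approach $a_k$ from opposite sides in $L_k$. So $I_+$ and $I_-$ are disjoint. Since $L_k$ separates $L_{k-1}$ from $L_{k+1}$, the claim follows.

The leaves $L_{2k}$ thus give a family of at least $\nu+j-C_3$ stable leaves crossing $\tilde\sigma$, no two of which meet a common unstable leaf. A lifted product box meets at most one of them. So the lift $\tilde\sigma'$ of $\sigma'$ that joins $\tilde\sigma$ to $\gamma\tilde\sigma$ meets at most $C_2$ of them, and at most $C_2$ of their images under $\gamma$.

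Discard the first $C_2$ and the last $C_2$ leaves of the family, and let $L,L'$ be any remaining ones. Then $\tilde\sigma'$ lies on the positive side of $L$ and on the negative side of $\gamma L'$. Now $\tilde\sigma$ and $\gamma\tilde\sigma$ are positive transversals. So $\gamma\tilde\sigma$ stays on the positive side of $L$, and $\tilde\sigma$ stays on the negative side of $\gamma L'$. Hence $\gamma L'$ lies on the positive side of $L$, and $L$ lies on the negative side of $\gamma L'$.

It follows that the images of the remaining leaves under all powers of $\gamma$ form a sequence in which each leaf separates its predecessors from its successors. After discarding one more leaf at the end of each period, no unstable leaf meets two terms of this sequence. A path in the graph between two terms must contain, for each intermediate term, an unstable leaf meeting it. Therefore
\[
\|\gamma\|_{Y_j}\geq\nu+j-C_3-2C_2-1.\qedhere
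\]
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}, item (2)}
If $g=2$, a cycle of odd length gives a $\varphi$-invariant colouring with an odd number of white points. So after a conjugation, $\varphi$ preserves the colours of one of the two models. The same is then true of every element of $\varphi N$, because $N\subset\Tor(S)$. In all cases, Proposition~\ref{p.many} therefore applies to the words \eqref{e.padded} constructed in the proof of item (1), when $n$ is large.

Their mapping tori have volume at most $\Lambda$. By Mostow rigidity and the universal lower bound on the volume of hyperbolic $3$-orbifolds, the outer automorphism groups of their fundamental groups have order at most some $C_\Lambda$. So $\|\gamma\|_Y$ takes at most $C_\Lambda$ values as $Y$ ranges over one orbit equivalence class. By Proposition~\ref{p.many}, the number of different values $\|\gamma\|_{Y_j}$ tends to infinity with $n$, uniformly in $u$. Once it exceeds $kC_\Lambda$, each of these infinitely many mapping tori carries at least $k$ pairwise inequivalent transitive Anosov flows with orientable foliations.\qed

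\end{document}
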